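\documentclass[11pt,leqno]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\kinf}{k_\infty}
\newcommand{\p}{\varpi}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\Endproof}{\hfill$\square$\par\medskip}

\begin{document}

\title{Modular equations characterize Drinfeld modular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract.}
We show that a formal Laurent series which satisfies Drinfeld modular
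equations of two different prime orders is either a rational function or
the expansion of a modular function for a congruence subgroup. For a
meromorphic function on Drinfeld's upper half-plane one modular equation
suffices, with no condition at the cusp. This establishes the function
field counterpart of a conjecture of Cohn and McKay, over every global
function field and for curves of any genus.

\section{Introduction}

This paper shows that Drinfeld modular functions can be recognized from
their modular equations alone, with no group given in advance.

The classical question goes back to Mahler \cite{Mahler}. Put
$Q=\exp(2\pi i\tau)$ and let $f=Q^{-1}+a_1Q+a_2Q^2+\cdots$ be a formal
series with complex coefficients. One says that $f$ satisfies a modular
equation of prime order $\ell$ if the elementary symmetric functions of
\[
f(\ell\tau),\quad f\Big(\frac{\tau}{\ell}\Big),\quad
f\Big(\frac{\tau+1}{\ell}\Big),\ \ldots,\
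f\Big(\frac{\tau+\ell-1}{\ell}\Big)
\]
are polynomials in $f$. The series $j-744$ does so for every $\ell$, and so
does $Q^{-1}$. A single modular equation leaves free parameters. Cohn and
McKay \cite{CM} solved the equations of orders $2$ and $3$ simultaneously by
computer. Their conjecture for other pairs, which they express through
replicable functions, may be put as follows.

\begin{conjecture}[Cohn--McKay]\label{conj}
Only finitely many such series satisfy modular equations of two given
distinct prime orders. Those which are not Laurent polynomials are modular
functions.
\end{conjecture}

Kozlov \cite{Kozlov} studied series with modular equations of infinitely
many prime orders. Cummins and Gannon \cite{CG} proved that a series with
modular equations of all orders $n\equiv1\bmod K$ is a Laurent polynomial or
a Hauptmodul of a congruence group. As far as we know, no result of this
kind was available over function fields, even for series satisfying modular
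equations of every order.

Let $k$ be a global function field of characteristic $p$ with constant field
$\Fq$. Fix a place $\infty$, and let $A$ be the ring of elements of $k$
regular away from $\infty$. Let $\kinf$ be the completion, $\bC$ its
completed algebraic closure, and $\Omega=\bC\smallsetminus\kinf$. The
parameter $Q$ is replaced by $t(z)=\sum_{a\in A}(z-a)^{-1}$. A {\em prime}
means an element $\p\in A$ generating a non-zero prime ideal, and two primes
are {\em distinct} if these ideals differ. For a series or an $A$-periodic
function $f$, set
\begin{equation}\label{Phi}
\Phi_\p(f;Y)=\big(Y-f(\p z)\big)\prod_{b\bmod\p}
\Big(Y-f\Big(\frac{z+b}{\p}\Big)\Big).
\end{equation}
To allow curves of any genus we work with fields. A {\em function field}
is from now on a finitely generated extension $F$ of $\bC$ of transcendence
degree one. We call $F$ {\em $\p$-stable} if $\Phi_\p(f;Y)\in F[Y]$ for all
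$f\in F$. The familiar examples are $\bC(t)$ and the function fields of the
Drinfeld modular curves $X_0(\fn)$ with $\p\nmid\fn$; see \cite{Bae} for the
modular equations of $j$. In \S\ref{types} we define the {\em elementary}
fields, which lie in $\bC(t)$, and the {\em modular} fields, which consist
of modular functions for a congruence subgroup. Our results are the
following.

\begin{theorem}\label{formal}
Let $F\subset\bC((t))$ be a function field which is $\p$-stable and
$\p'$-stable for two distinct primes $\p,\p'$. Then $F$ is elementary, or
modular of level prime to $\p\p'$.
\end{theorem}

No convergence is assumed here. One prime is not enough (Proposition
\ref{sharp}), unless the functions are already defined on $\Omega$.

\begin{theorem}\label{analytic}
Let $F$ be a function field consisting of $A$-periodic meromorphic functions
on $\Omega$. If $F$ is $\p$-stable for one prime $\p$, then $F$ is
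elementary, or modular of level prime to $\p$.
\end{theorem}

Call a series {\em normalized} if it has the form
$f=t^{-d}+\sum_{n\geq1}a_nt^{dn}$ with $d\mid q-1$. Say that it {\em
satisfies a modular equation of order $\p$} if
$\Phi_\p(f;Y)\in\bC[f,Y]$. We obtain the analogue of Conjecture \ref{conj},
together with a characterization of the $j$-invariant.

\begin{theorem}\label{haupt}
\begin{enumerate}
\item Only finitely many normalized series satisfy modular equations of two
given distinct prime orders. Each of them is $t^{-d}$, or generates the
field of modular functions of a congruence group of genus zero.
\item Let $A=\Fq[T]$ and $d=q-1$. A normalized series which satisfies a
modular equation of order $\p$ for every monic prime $\p$ is $t^{1-q}$ or
$\lambda j+\mu$ with $\lambda,\mu\in\bC$.
\end{enumerate}
\end{theorem}

The proof has an analytic half and a formal half. In \S\ref{one} we prove
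Theorem \ref{analytic}. The plan is that of \cite{CG}: show that the local
symmetries of the functions are fractional linear, and then identify the
group which they form. Continuation along paths is not available on
$\Omega$, and discs have many \'etale covers in characteristic $p$. We use
instead that the iterated modular equations define a Galois extension of $F$
which separates the points of $\Omega$. This makes local symmetries globally
injective, and the completeness of the path metric on the Berkovich line
then lets us extend them.

In \S\ref{two} we show that two modular equations express $f(z)$ rationally
in terms of functions of $\p z$ and $\p'z$. This gives both convergence and
continuation to $\Omega$. All characteristics, including $2$, are treated
alike. The remainder of this section fixes notation.

\subsection{Functions and expansions}

For background we refer to \cite{Gekeler}. Normalize the absolute value of
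$\bC$ by $|a|=\#(A/aA)$ for $0\neq a\in A$, and let $|z|_i$ be the distance
from $z$ to $\kinf$. The quotient $\kinf/A$ is compact. The additive entire
function
\[
e(z)=1/t(z)=z\prod_{0\neq a\in A}(1-z/a)
\]
identifies $\bC/A$ with the affine line. Taking $z$ of minimal absolute
value in its class modulo $A$, one sees that $|e(z)|\geq|z|_i$. For
$0\ne a\in A$ we have $e(az)=\rho_a(e(z))$, where $\rho_a$ is an additive
polynomial of degree $|a|$ with linear coefficient $a$. Thus
$t_a:=t(az)$ is a convergent power series in $t$ of order $|a|$.

We use two ambient fields. The first is
\[
\cK=\bigcup_{0\neq n\in A}\bC((t(z/n))).
\]
The substitutions $z\mapsto az+b$ with $a\in k^*$, $b\in k$ act on it. If
$v$ is the valuation of $\cK$ with $v(t)=1$, then
$v(f(az+b))=|a|\,v(f)$.

The second is the union $\cM$, over all compact sets $K\subset\PP^1(\bC)$,
of the fields of meromorphic functions on the connected analytic spaces
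$\PP^1\smallsetminus K$. It contains the meromorphic functions on $\Omega$,
and $\PGL(\bC)$ acts on it. Both $\cK$ and $\cM$ carry the derivation
$d/dz$.

\subsection{Elementary and modular fields}\label{types}

We identify $A$ with the group of translations by its elements. For a
non-zero ideal $\fn$, let $\Gamma(\fn)$ be the image in $\PGL(k)$ of the
kernel of $\SL(A)\to\SL(A/\fn)$. It is a lattice in $\PGL(\kinf)$, and
$\Gamma(\fn)\Gamma(\fn')=\Gamma(\fn+\fn')$. The quotient
$\Gamma(\fn)\backslash\Omega$ is the complement of finitely many cusps in a
smooth projective curve $X(\fn)$.

\begin{definition}\label{deftypes}{\em
A function field is {\em elementary} if, for some $m\geq0$, it consists of
the $p^m$-th powers of the $\Gamma$-invariant elements of $\bC(t)$, where
$\Gamma$ is a group of affine maps containing $A$ as a normal subgroup of
finite index.

It is {\em modular of level $\fn$} if, for some $m\geq0$, it consists of the
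$p^m$-th powers of the $\Gamma$-invariant elements of $\bC(X(\fn))$, where
$\Gamma\subset\PGL(k)$ contains $\Gamma(\fn)$ with finite index. Such a
$\Gamma$ is called a {\em congruence group}.}
\end{definition}

\subsection{Stable fields}\label{stable}

Choose representatives $b$ of $A/\p A$, including $0$. Let $S$ be the set
consisting of $g_\infty(z)=\p z$ and the maps $(z+b)/\p$, so that
$\Phi_\p(f;Y)=\prod_{g\in S}(Y-f\circ g)$. By the theorem on symmetric
functions, $\bC(f)$ is $\p$-stable as soon as $\Phi_\p(f;Y)\in\bC(f)[Y]$.

\begin{lemma}\label{perm}
Let $\sigma_1,\ldots,\sigma_n$ be $\bC$-embeddings of $F$ into a field $M$.
Let $L\subset M$ be a subfield containing $\bC$ and the coefficients of
$\prod_i(Y-\sigma_if)$ for every $f\in F$. Then each $L$-automorphism $u$ of
an algebraic closure of $M$ permutes the list $\sigma_1,\ldots,\sigma_n$.
\end{lemma}

\paragraph{Proof.}
For a permutation $\kappa$, the $f\in F$ with
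$u\sigma_if=\sigma_{\kappa(i)}f$ for all $i$ form a $\bC$-subspace. These
finitely many subspaces cover $F$, so one of them is $F$. \Endproof

Call $F$ {\em separating} if $d/dz$ is not zero on $F$. In that case every
function field $E$ with $F\subset E\subset\cK$, or
$F\subset E\subset\cM$, is separable over $F$, since an element with
non-zero derivative is not a $p$-th power in $E$.

A Laurent series, or a meromorphic function on $\Omega$, with derivative
zero is a $p$-th power. Extracting $p$-th roots preserves periodicity and
$\p$-stability, and can be done only finitely often. {\em So in proving
Theorems \ref{formal} and \ref{analytic} we may assume that $F$ is
separating.}

\section{One modular equation}\label{one}

In this section $F$ is a separating field satisfying the hypotheses of
Theorem \ref{analytic}. Let $X$ be the smooth projective curve with function
field $F$, and let $\varphi:\Omega\to X$ be the associated analytic map. It
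is unramified outside a countable set. The object to be determined is the
group
\[
\Gamma=\{\gamma\in\PGL(\bC)\;|\;f\circ\gamma=f\mbox{ in $\cM$ for all }
f\in F\},
\]
which contains $A$.

\subsection{Removable singularities}

The first lemma is well known.

\begin{lemma}\label{remove}
Let $V$ be a closed disc and $K\subset V(\bC)$ a compact set. A bounded
holomorphic function $h$ on $V\smallsetminus K$ extends to $V$.
\end{lemma}

\paragraph{Proof.}
Suppose $|h|\leq1$. For small $\varepsilon\in|\bC^*|$, the points at
distance at least $\varepsilon$ from $K$ form an affinoid $V_\varepsilon$,
obtained by removing finitely many open discs of radius $\varepsilon$ with
centers $c_i\in K$. The Mittag-Leffler decomposition \cite[\S2.2]{FvdP}
gives
\[
h=h_\varepsilon+\sum_i\sum_{n\geq1}b_{i,n}(z-c_i)^{-n},\qquad
|b_{i,n}|\leq\varepsilon^n,
\]
with $h_\varepsilon$ holomorphic on $V$. Hence
$|h-h_\varepsilon|\leq\varepsilon/\delta$ on $V_\delta$ for
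$\delta\geq\varepsilon$. A holomorphic function on $V$ has the same supremum
on $V$ as on $V_\delta$. So the $h_\varepsilon$ converge on $V$, and their
limit extends $h$. \Endproof

\begin{lemma}\label{valence}
Let $Y$ be a smooth projective curve and $K\subset Y(\bC)$ a compact set.
Let $\psi$ be meromorphic on $Y\smallsetminus K$, with $d\psi\neq0$. Suppose
that all but countably many values are taken by $\psi$ at most $N$ times.
Then $\psi$ is a rational function on $Y$ of degree at most $N$.
\end{lemma}

\paragraph{Proof.}
Call a finite value {\em good} if it is neither exceptional nor critical.
All but countably many values are good. Choose a good value $c$ with the
largest number $m$ of preimages. Take disjoint closed discs
$V_1,\ldots,V_m\subset Y\smallsetminus K$ around these, and a disc $V$
around $c$ contained in every $\psi(V_i)$.

All preimages of a good value in $V$ lie in $\bigcup V_i$. Since $\psi$ is
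open on $\bC$-points, it takes no value of $V$ outside $\bigcup V_i$.
So $1/(\psi-c)$ is bounded near $K$. By Lemma \ref{remove}, $\psi$ is
meromorphic on $Y$, hence rational. Its degree is read off from a good value
outside the compact set $\psi(K)$. \Endproof

\subsection{The Hecke tower}

Put $R=A[1/\p]$, a dense subring of $\kinf$. The monoid generated by $S$ and
$A$ is the group
\[
B=\{z\mapsto\p^iz+b\;|\;i\in\ZZ,\ b\in R\}.
\]
This way of obtaining a dense group of translations from Hecke
representatives is also used in \cite[\S2]{Breuer}. Let $E\subset\cM$ be the
field generated by the $f\circ g$ with $f\in F$, $g\in B$. It is stable
under $B$, and its elements are meromorphic on $\Omega$.

\begin{lemma}\label{tower}
\begin{enumerate}
\item $E$ is a Galois extension of $F$.
\item If $z_1,z_2\in\Omega$ and $h(z_1)=h(z_2)$ in $\PP^1(\bC)$ for all
$h\in E$, then $z_1=z_2$.
\end{enumerate}
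\end{lemma}

\paragraph{Proof. (1)}
Let $P\in F[Y]$, and let $P^g$ be obtained by composing its coefficients
with $g$. For $y\in\bC$ the product $\prod_{g\in S}P^g(y)$ is, up to sign,
the constant term of $\Phi_\p(P(y);Y)$, so it lies in $F$. By interpolation,
$\prod_{g\in S}P^g\in F[Y]$. Induction now gives
\[
\prod_{g_1,\ldots,g_n\in S}(Y-f\circ g_1\circ\cdots\circ g_n)\in F[Y]
\qquad(f\in F).
\]
As $SA\subset AS$ and $f$ is $A$-periodic, the roots of these polynomials
generate $E$. So $E/F$ is normal, and it is separable by \S\ref{stable}.

\subparagraph{(2)}
Put $c=z_2-z_1$. For $h\in E$ we have $h(z_1+b)=h(z_2+b)$ for all $b\in R$.
Since $R$ accumulates at $0$, this gives $h(z+c)=h(z)$ in $\cM$. Take
$h=f(z/\p^n)$ with $f\in F$ non-constant. Then every $c/\p^n$ is a period of
$f$. These periods tend to $0$, so $c=0$. \Endproof

\begin{lemma}\label{dichotomy}
Either $\Gamma$ fixes $\infty$, or $\Gamma$ is a discrete subgroup of
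$\PGL(\kinf)$.
\end{lemma}

\paragraph{Proof.}
Let $\Sigma\subset\PP^1(\kinf)$ be the set of points near which some element
of $F$ has no meromorphic extension. It is closed and $\Gamma$-invariant,
and it contains $\infty$ by periodicity.

Let $x\in\kinf\smallsetminus\Sigma$ and $h\in E$. On a small closed disc $V$
around $x$, the product of $h$ and a suitable non-zero holomorphic function
is integral over $\mathcal{O}(V)$. This product is therefore holomorphic and
bounded on $V\smallsetminus\kinf$, and by Lemma \ref{remove} $h$ is
meromorphic on $V$. Applying this to the functions $f\circ g$, we find that
$\Sigma$ is $B$-invariant. As $R$ is dense in $\kinf$, the set $\Sigma$ is
$\{\infty\}$ or $\PP^1(\kinf)$.

In the first case $\Gamma$ fixes $\infty$, and in the second
$\Gamma\subset\PGL(\kinf)$. For discreteness, take $z_0\in\Omega$ not
quadratic over $\kinf$. Its stabilizer in $\PGL(\kinf)$ is trivial, and it
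is isolated in its fiber under $\varphi$, which contains $\Gamma z_0$.
\Endproof

\subsection{Local symmetries}

So far we know no elements of $\Gamma$ outside $A$. The next result supplies
them.

\begin{proposition}\label{symmetry}
Suppose that $\varphi(z_0)=\varphi(w_0)$ and that $\varphi$ is unramified at
$z_0$ and $w_0$. Then $w_0\in\Gamma z_0$.
\end{proposition}

\paragraph{Proof.}
Let $\alpha$ be the invertible germ with $\alpha(z_0)=w_0$ and
$\varphi\circ\alpha=\varphi$. We must show that $\alpha$ is fractional
linear. We regard all spaces as Berkovich spaces.

\subparagraph{Step 1.}
The maps $h\mapsto h$ and $h\mapsto h\circ\alpha$ embed $E$ into the field
of meromorphic germs at $z_0$, and they agree on $F$. Since $E/F$ is Galois,
there is $u\in\mathrm{Gal}(E/F)$ with $h\circ\alpha=u(h)$ for all $h\in E$.

Consider the closed analytic curve $\varphi(z)=\varphi(w)$ in
$\Omega\times\Omega$. Let $Z$ be the normalization of its irreducible
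component containing the graph of $\alpha$ (see \cite{Conrad}). Then $Z$ is
a smooth connected curve without boundary. The map
$(z,w):Z\to\Omega\times\Omega$ is finite, and is injective on $\bC$-points
outside a countable set. By the identity theorem,
\[
h(w)=u(h)(z)\quad\mbox{on $Z$, for all $h\in E$.}
\]
By Lemma \ref{tower}(2), two $\bC$-points of $Z$ have the same $z$-coordinate
if and only if they have the same $w$-coordinate. So each of $z$ and $w$ is
injective on $Z(\bC)$ outside a countable set.

\subparagraph{Step 2.}
We claim that $z$ and $w$ are open immersions. A non-constant map of smooth
curves without boundary is finite and flat from a neighborhood of any point
onto an open neighborhood of its image \cite[\S\S3.1--3.2]{Berkovich}. Since
$dz\neq0$ on $Z$, the degree of such a local map is the number of preimages
of a general $\bC$-point, which is $1$. So $z$ is a local isomorphism. If
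two points had the same image, then disjoint neighborhoods of them would
have uncountably many $\bC$-values in common, contrary to Step 1. The same
applies to $w$.

Thus $\alpha$ extends to an isomorphism $D\to D'$ between connected open
subsets of $\Omega$, whose graph is $Z$.

\subparagraph{Step 3.}
Let $\mathbb{H}$ be the set of points of $\PP^1$ which are not $\bC$-points.
It is connected, it lies in $\Omega$, and it is complete for the path metric
\cite[\S2.7]{BR}. Lengths of paths are given by moduli of annuli, so they
are preserved by isomorphisms of open subsets \cite{BPR}. We show that
$\mathbb{H}\subset D$.

Let $\xi\in\mathbb{H}$ lie in the closure of $D$, and pick
$\xi_0\in D\cap\mathbb{H}$ different from $\xi$. Since $D$ is a connected
subset of a tree, it contains the segment $[\xi_0,\xi)$. This segment has
finite length, and so does its image under $\alpha$. By completeness, the
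image lies in a compact segment $I\subset\mathbb{H}$. The set of points of
$Z$ with $z\in[\xi_0,\xi]$ and $w\in I$ is compact, because $Z$ is finite
over $\Omega\times\Omega$. Its image under $z$ is closed and contains
$[\xi_0,\xi)$, hence also $\xi$. So $D\cap\mathbb{H}$ is open and closed in
$\mathbb{H}$, as required.

It follows that $D$ is the complement in $\PP^1$ of a compact set of
$\bC$-points. Lemma \ref{valence}, with $N=1$, shows that $\alpha$ is
fractional linear. \Endproof

Each $\gamma\in\Gamma$ acts on $\cM$ as an $F$-automorphism. By Lemma
\ref{perm} there is a permutation $g\mapsto g'$ of $S$, depending on
$\gamma$, such that
\begin{equation}\label{hecke}
g\gamma g'^{-1}\in\Gamma\qquad(g\in S).
\end{equation}
We also note that an affine map $\zeta z+c$ in $\Gamma$ has $|\zeta|=1$, as
otherwise conjugating $A$ by its powers would give arbitrarily small
periods.

\subsection{The affine case}

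\begin{proposition}\label{affine}
If $\Gamma$ fixes $\infty$, then $A$ is a normal subgroup of finite index in
$\Gamma$.
\end{proposition}

\paragraph{Proof.}
Let $\Lambda\subset\bC$ be the group of translations in $\Gamma$. It has
finitely many elements in each ball. Indeed, $\Omega$ contains closed discs
of every radius, and $\varphi$ has finite fibers on these.

Apply (\ref{hecke}) to $\lambda\in\Lambda$ and $g(z)=z/\p$. By the remark
above, $g'\neq g_\infty$, so $(\lambda-b)/\p\in\Lambda$ for some $b\in A$.
If $\lambda\notin\kinf$, repeating this gives elements of $\Lambda$ on which
$|\cdot|_i$ strictly decreases. After translation by $A$ they would be
infinitely many elements of one ball. Hence $\Lambda\subset\kinf$, and
$\Lambda/A$ is finite.

The multipliers $\zeta$ of the elements of $\Gamma$ satisfy $|\zeta|=1$ and
$\zeta\in\zeta\Lambda=\Lambda$, so they form a finite group. Since
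$\zeta A\cap A\neq0$, they lie in $k$, and hence in $\Fq^*$. \Endproof

\subsection{The structure of $\Gamma$}

In this subsection we assume that $\Gamma$ does not fix $\infty$, so that it
is discrete in $\PGL(\kinf)$. Let
$\cC=\Gamma\infty\smallsetminus\{\infty\}$. For
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with
$c\neq0$, put $s(\gamma)=|\det\gamma|/|c|^2$. If $g,g'$ are affine maps with
multipliers $\lambda,\lambda'$, then
\begin{equation}\label{size}
s(g\gamma g'^{-1})=|\lambda\lambda'|\,s(\gamma).
\end{equation}
So for $\gamma\in\Gamma$ the number $s(\gamma)$ depends only on
$x=\gamma\infty$ modulo $A$, and we denote it by $s(x)$. By (\ref{hecke})
and (\ref{size}), the set $\cC$ is $B$-invariant, and
\begin{equation}\label{monotone}
s(\p x)\in\{s(x),\ |\p|^2s(x)\}\qquad(x\in\cC).
\end{equation}

\begin{lemma}\label{rational}
The function $s$ is bounded on $\cC$, and $\Gamma\subset\PGL(k)$.
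\end{lemma}

\paragraph{Proof.}
The first claim is a form of Shimizu's lemma. We may take $x=\gamma\infty$
in a fixed ball. The conjugate of $z\mapsto z+1$ by $\gamma$ is
\[
\begin{pmatrix}1&0\\0&1\end{pmatrix}+\frac{c^2}{\det\gamma}
\begin{pmatrix}-x&x^2\\-1&x\end{pmatrix},
\]
which tends to the identity as $s(\gamma)\to\infty$. By discreteness,
$s\leq s_1$ for some $s_1$.

If $x_1=\gamma_1\infty$ and $x_2=\gamma_2\infty$ are distinct points of
$\cC$, then
\[
s_1\geq s(\gamma_1^{-1}\gamma_2)=s(x_1)s(x_2)/|x_1-x_2|^2.
\]
Since $\kinf/A$ is compact, it follows that for each $s_0>0$ only finitely
many classes in $\cC/A$ have $s\geq s_0$. By (\ref{monotone}), two of the
points $x,\p x,\p^2x,\ldots$ are congruent modulo $A$, so $x\in k$. Thus
$\Gamma$ preserves an infinite subset of $\PP^1(k)$, and lies in $\PGL(k)$.
\Endproof

Let $A_\p$ be the localization of $A$ at the prime ideal $\p A$.

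\begin{lemma}\label{integral}
We have $\Gamma\subset\PGL(A_\p)$.
\end{lemma}

\paragraph{Proof.}
We first check that the cosets $\Gamma g$, $g\in S$, are distinct. Comparing
multipliers, we see that $\Gamma g_\infty$ occurs only once in this list. If
two of the others coincide, then $\Gamma$ contains a translation by an
element of $\p^{-1}A\smallsetminus A$, and each of the others occurs at
least twice. Then $g'_\infty=g_\infty$ in (\ref{hecke}) for every $\gamma$.
This gives $s(\p x)=|\p|^2s(x)$ for all $x\in\cC$, although $s$ is bounded.

So $g\mapsto g'$ is a right action of $\Gamma$ on $S$. Identify $S$ with
$\PP^1(A/\p A)$ by sending $g_\infty$ to $\infty$ and $(z+b)/\p$ to $-b$.
The affine elements of $\Gamma$ fix $g_\infty$. We may therefore define
$r:\Gamma\infty\to S$ by $r(\gamma\infty)=g_\infty\cdot\gamma^{-1}$, and
\begin{equation}\label{equiv}
r(\gamma x)=r(x)\cdot\gamma^{-1}\qquad(\gamma\in\Gamma,\ x\in\Gamma\infty).
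\end{equation}
For $x\in\cC$ and $g\in S$ with multiplier $\lambda$, formula (\ref{size})
now reads
\begin{equation}\label{rule}
s(gx)=\begin{cases}|\lambda\p|\,s(x)&\mbox{if }g=r(x),\\
|\lambda/\p|\,s(x)&\mbox{otherwise.}\end{cases}
\end{equation}

We claim that $r(x)$ is the reduction of $x$ modulo $\p$. This is clear for
$x=\infty$. Let $x\in\cC\cap A_\p$, and let $g\in S$ be its reduction. Then
$gx\in A_\p$, so $gx$ is periodic modulo $A$ under multiplication by $\p$.
Its cycle contains $x$, and $s$ is constant on cycles by (\ref{monotone}).
Hence $s(gx)=s(x)$, and (\ref{rule}) gives $g=r(x)$.

For $x\in\cC\smallsetminus A_\p$ we use induction on the order of the pole
at $\p$. The reduction of $\p x$ is not $0$, so $r(\p x)$ is not the map
$z/\p$. By (\ref{rule}) at the point $\p x$, we get
$s(x)=|\p|^{-2}s(\p x)$. By (\ref{rule}) at $x$, this means that
$r(x)=g_\infty$. The claim is proved.

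Now take $x\in\cC\cap A_\p$. The points $\infty,x,x+1$ have distinct
reductions. By (\ref{equiv}), so do their images under any
$\gamma\in\Gamma$. Hence $\gamma\in\PGL(A_\p)$. \Endproof

We need the following theorem of Vaserstein \cite{Vaserstein}; see also
Liehl \cite{Liehl}. It incorporates the vanishing of the relative groups
$SK_1$ over function fields \cite{BMS}.

\begin{theorem}[Vaserstein]\label{vaserstein}
Let $R$ be the ring of elements of a global function field which are regular
outside a finite set of at least two places. Let $I_1,I_2$ be non-zero
ideals of $R$. Then the group generated by
$\left(\begin{smallmatrix}1&I_1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\I_2&1\end{smallmatrix}\right)$ contains a
principal congruence subgroup of $\SL(R)$.
\end{theorem}

\begin{proposition}\label{congruence}
The group $\Gamma$ contains $\Gamma(\fn)$ with finite index, for some $\fn$
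prime to $\p$.
\end{proposition}

\paragraph{Proof.}
By (\ref{hecke}) we have $B\Gamma\subset\Gamma B$, so $\Delta=\Gamma B$ is a
subgroup of $\PGL(k)$. Choose $\gamma\in\Gamma$ with
$x=\gamma\infty\neq\infty$. Then $\Delta$ contains the translations by
$R=A[1/\p]$ and their conjugates by $\gamma$. After conjugation by
$z\mapsto z-x$, these two groups become
$\left(\begin{smallmatrix}1&R\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\cR&1\end{smallmatrix}\right)$ for some
$c\in k^*$. Apply Theorem \ref{vaserstein} and conjugate back. We find that
$\Delta$ contains the image of the principal congruence subgroup of $\SL(R)$
of some level $J\neq0$. The ideal $\fn=J\cap A$ is prime to $\p$.

Write $\delta\in\Gamma(\fn)$ as $\gamma_1g$ with $\gamma_1\in\Gamma$ and
$g\in B$. By Lemma \ref{integral}, $g$ lies in $B\cap\PGL(A_\p)=A$. Hence
$\delta\in\Gamma$. The index is finite because $\Gamma$ is discrete and
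$\Gamma(\fn)$ is a lattice. \Endproof

\subsection{End of the proof of Theorem \ref{analytic}}

\paragraph{Proof of Theorem \ref{analytic}.}
If $\Gamma$ fixes $\infty$, let $\Gamma_0=A$, let $Y$ be the projective line
with coordinate $e$, and let $K=e(\kinf)\cup\{\infty\}$. Otherwise let
$\Gamma_0=\Gamma(\fn)$ as in Proposition \ref{congruence}, let $Y=X(\fn)$,
and let $K$ be the set of cusps. In both cases $K$ is compact,
$\Gamma_0\backslash\Omega=Y\smallsetminus K$, and $[\Gamma:\Gamma_0]$ is
finite.

Let $f\in F$ with $df/dz\neq0$; such elements generate $F$. By Proposition
\ref{symmetry}, $f$ takes all but countably many values at most
$[F:\bC(f)][\Gamma:\Gamma_0]$ times on $Y\smallsetminus K$. By Lemma
\ref{valence}, $f\in\bC(Y)$.

So we have a finite separable map $Y\to X$, and $F$ consists of
$\Gamma$-invariant elements of $\bC(Y)$. Conversely, by Proposition
\ref{symmetry} such an element is constant on infinitely many fibers of
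$Y\to X$. It therefore lies in $F$. \Endproof

\section{Two modular equations}\label{two}

In \S\ref{recursion} and \S\ref{continuation}, $F\subset\bC((t))$ is a
separating field satisfying the hypotheses of Theorem \ref{formal}.

\subsection{A rational recursion}\label{recursion}

Put $F_\p=\{f(\p z)\;|\;f\in F\}$, and define $F_{\p'}$ in the same way.

\begin{proposition}\label{compositum}
The field $F$ is contained in the compositum $L=F_\p F_{\p'}$.
\end{proposition}

\paragraph{Proof.}
Let $\Lambda$ be the group of $\lambda\in k$ such that $f(z+\lambda)=f(z)$
for all $f\in F$. The group $\Lambda/A$ acts faithfully on $\bC((t))$, by
$t\mapsto t/(1+e(\lambda)t)$. It fixes $\bC((f_0))$ for any non-zero
$f_0\in F$ of positive valuation, and this subfield has finite index. So
$\Lambda/A$ is finite.

By Lemma \ref{perm}, translation by $\lambda\in\Lambda$ permutes the
embeddings $f\mapsto f\circ g$, $g\in S$. It preserves $v$, so it fixes
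$f\mapsto f(\p z)$. This shows that $\p\Lambda\subset\Lambda$.

Substituting $\p z$ for $z$ in (\ref{Phi}), we see that
\[
\big(Y-f(\p^2z)\big)\prod_{b\bmod\p}\big(Y-f(z+b/\p)\big)\in F_\p[Y]
\qquad(f\in F),
\]
and likewise for $\p'$. In particular $FL$ is algebraic over $L$, and it is
separable by \S\ref{stable}. Let $u$ be an $L$-automorphism of an algebraic
closure of $\cK$. It suffices to show that $u$ fixes $F$. By Lemma
\ref{perm},
\[
u(f)=f\circ g=f\circ g'\qquad(f\in F),
\]
where $g$ is $\p^2z$ or some $z+b/\p$, and $g'$ is $\p'^2z$ or some
$z+b'/\p'$. Comparing valuations, we see that either both are translations
or neither is.

If neither is, then $F$ is fixed by $z\mapsto cz$, where $c=(\p/\p')^2$. So
$c^n\in\Lambda$ for all $n$, contradicting the finiteness of $\Lambda/A$.

If both are, then $\lambda=b/\p-b'/\p'$ lies in $\Lambda$. Choose $n\geq1$
with $\p^n\equiv1\bmod\p'$. Then $\p^n\lambda\in\Lambda$ is congruent to
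$-b'/\p'$ modulo $A$. Hence $f\circ g'=f$ for all $f\in F$. \Endproof

\subsection{Convergence and continuation}\label{continuation}

Choose generators $\mathbf{f}=(f_1,\ldots,f_r)$ of $F$ in $\bC[[t]]$. By
Proposition \ref{compositum} there are polynomials $P_i$ and $W$ over $\bC$
such that
\begin{equation}\label{rec}
f_i(t)=\frac{P_i\big(\mathbf{f}(t_\p),\mathbf{f}(t_{\p'})\big)}
{W\big(\mathbf{f}(t_\p),\mathbf{f}(t_{\p'})\big)},
\end{equation}
where the denominator is a non-zero series.

\begin{lemma}\label{converge}
The series $f_i$ have positive radius of convergence.
\end{lemma}

\paragraph{Proof.}
Let $m$ be the order of the denominator in (\ref{rec}), and put $N=m+1$.
Write $f_i=f_i^0+t^Ny_i$, with $f_i^0$ a polynomial and $y_i\in t\bC[[t]]$.
Both $t_\p$ and $t_{\p'}$ are divisible by $t^2$. So the numerator and
denominator in (\ref{rec}) have the form $P_i^0+t^{2N}P_i^1$ and
$W^0+t^{2N}W^1$. Here $P_i^0$ and $W^0$ are convergent series, $W^0$ has
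order $m$, and $P_i^1,W^1$ are polynomials in
$\mathbf{y}(t_\p),\mathbf{y}(t_{\p'})$ whose coefficients are convergent
power series. Thus
\[
t^NW^0y_i=(P_i^0-f_i^0W^0)+t^{2N}(P_i^1-f_iW^1).
\]
Division by $t^NW^0$ gives
\begin{equation}\label{fixed}
y_i=h_i+t\,H_i\big(\mathbf{y},\mathbf{y}(t_\p),\mathbf{y}(t_{\p'})\big),
\end{equation}
where $H_i$ is a polynomial with convergent power series as coefficients,
and $h_i$ is a convergent series, necessarily in $t\bC[[t]]$.

Let $\mathcal{O}_\varepsilon$ be the set of series $\sum_{n\geq1}c_nt^n$
with $|c_n|\varepsilon^n\leq1$ for all $n$. For small $\varepsilon$, it
contains the $h_i$ and the coefficients of the $tH_i$, and it is preserved
by the substitutions $t\mapsto t_\p$ and $t\mapsto t_{\p'}$. The right side
of (\ref{fixed}) is a $t$-adic contraction of $(t\bC[[t]])^r$ which
preserves the closed subset $\mathcal{O}_\varepsilon^r$. So its unique fixed
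point $\mathbf{y}$ lies in that subset. \Endproof

\paragraph{Proof of Theorem \ref{formal}.}
For $\eta>0$ let $\Omega_\eta$ be the connected domain $|z|_i>\eta$, on
which $|t|<1/\eta$. By Lemma \ref{converge}, the $f_i$ are holomorphic on
$\Omega_\eta$ for large $\eta$. If they are meromorphic on some
$\Omega_\eta$, then the right side of (\ref{rec}) is meromorphic on
$\Omega_{\eta/2}$, since $|\p|,|\p'|\geq2$. Repeating this, we continue the
$f_i$ to all of $\Omega$.

By the identity theorem, the algebraic relations among the $f_i$, their
periodicity and the modular equations remain valid on $\Omega$. So Theorem
\ref{analytic} applies to $F$, with either prime. In the modular case
$\Gamma$ contains $\Gamma(\fn)$ and $\Gamma(\fn')$, with $\p\nmid\fn$ and
$\p'\nmid\fn'$. It then contains $\Gamma(\fn+\fn')$, and $\fn+\fn'$ is prime
to $\p\p'$. \Endproof

\subsection{Normalized series}

\paragraph{Proof of Theorem \ref{haupt}. (1)}
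Let $f$ be a normalized series with modular equations of orders $\p$ and
$\p'$. The field $F=\bC(f)$ is separating, since $p\nmid d$, and Theorem
\ref{formal} applies to it. If $F$ is elementary, it is the fixed field of a
finite group of affine maps of the $e$-line. So $e=\infty$ is the only pole
of $f$, and the normalization gives $f=t^{-d}$. Otherwise $f$ generates the
field of modular functions of a congruence group.

There are countably many congruence groups, and a field has at most one
normalized generator. So there are countably many solutions. To see that
there are finitely many, fix $d$. Write $\Phi_\p(f;Y)=\Psi(f,Y)$, and define
$\Psi'$ likewise for $\p'$. Comparing pole orders bounds the degrees of
$\Psi$ and $\Psi'$. The triples $(f,\Psi,\Psi')$ are the solutions of
countably many polynomial equations in their coefficients, defined over a
countable field $C_0\subset\bC$.

Each coefficient takes only finitely many values. Otherwise, as $\bC$ is
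uncountable and algebraically closed, the compactness theorem would give a
solution for which this coefficient is transcendental over $C_0$. Its
conjugates under $\mathrm{Aut}(\bC/C_0)$ would be uncountably many
solutions.

So if there were infinitely many solutions, we could find a solution $f$ and
solutions $f+\delta\neq f$, with the same $\Psi$, for which $v(\delta)$ is
arbitrarily large. The periods of $f$ in $k/A$ form a $p$-group, whose order
divides $[\bC((t)):\bC((1/f))]=d$. This group is therefore trivial, and
$f(z)$ is a simple root of $\Psi(f(\p z),Y)$. Taylor's formula gives
\[
0=\frac{\partial\Psi}{\partial Y}\big(f(\p z),f(z)\big)\,\delta
+O\big(t^{2v(\delta)-c}\big),
\]
with $c$ independent of $\delta$. This is impossible for large $v(\delta)$.

\subparagraph{(2)}
Suppose $f\neq t^{1-q}$. The largest ideal $\fn$ with
$\Gamma(\fn)\subset\Gamma$ is prime to every $\p$, by Theorem
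\ref{analytic}, so $\fn=A$. Since $f$ is a series in $t^{q-1}$, it is also
invariant under $z\mapsto\zeta z$ for $\zeta\in\Fq^*$. Hence
$\Gamma\supset\PGL(A)$, and $f$ is a rational function of $j$ with a simple
pole at $j=\infty$.

Suppose that $f$ has a pole at $z_1\in\Omega$. By Proposition
\ref{symmetry}, points near $z_1$ are $\Gamma$-equivalent to points where
$|j|$ is arbitrarily large. But $\Gamma$ is a finite union of cosets
$\PGL(A)\gamma_i$, and the $j\circ\gamma_i$ are bounded near $z_1$. So $f$
has no other pole, and $f=\lambda j+\mu$. \Endproof

\subsection{Series with a single modular equation}

We conclude by showing that the second prime in Theorem \ref{formal} cannot
be omitted. The construction follows Mahler's in the classical case
\cite{Mahler}.

\begin{proposition}\label{sharp}
For every prime $\p$ there are uncountably many normalized series which
satisfy a modular equation of order $\p$, and generate a field which is
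neither elementary nor modular.
\end{proposition}

\paragraph{Proof.}
Write $\rho=\rho_\p$. For $c\in\bC$ consider the symmetric polynomial
\[
\Psi_c(U,Y)=\big(Y-\rho(U)\big)\big(\rho(Y)-U\big)+c.
\]
For $f=e+y$ with $y\in t\bC[[t]]$, the equation $\Psi_c(f(z),f(\p z))=0$
reads
\[
\p y=y(t_\p)-\big(\rho(y)-\p y\big)
+\frac{c}{\rho_{\p^2}(e)-e+\rho(y(t_\p))-y}.
\]
The right side is a $t$-adic contraction of $t\bC[[t]]$, so there is a
unique solution $f=f_c$. By symmetry and periodicity, the series
$f_c((z+b)/\p)$ are also roots of $\Psi_c(f_c,Y)$. As series in $t(z/\p)$
they have distinct constant terms $e(b/\p)$. So $\Phi_\p(f_c;Y)$ is a
constant multiple of $\Psi_c(f_c,Y)$.

The series $f_c$ is normalized and determines $c$. We saw in the proof of
Theorem \ref{haupt} that only countably many normalized series generate
elementary or modular fields. \Endproof

\end{document}
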